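\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\it Proof:\/} }{\hfill$\Box$\vskip 0.08in}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\W{{\overline W}}
\newcommand\TT{{\mathcal T}}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\LARGE\bf Incompressible surfaces in punctured-torus bundles over $S^1$ and in their Dehn fillings\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
ABSTRACT.
We classify all connected incompressible surfaces in punctured-torus bundles over $S^1$ with hyperbolic monodromy, assuming neither orientability nor $\partial$-incompressibility. We also classify the incompressible surfaces in the irreducible Dehn fillings of these bundles. The method is to follow the compressing and $\partial$-compressing disks that lie in fibers through a one-parameter family of Morse positions.
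\end{quotation}

\section{Introduction}

Let $M$ be a punctured-torus bundle over $S^1$ with hyperbolic monodromy. Its orientable incompressible surfaces were found by Floyd and Hatcher \cite{F-H} and by Culler, Jaco and Rubinstein \cite{CJR}. Przytycki \cite{P} added the nonorientable ones that are closed, have the boundary slope of the fiber, or are $\partial$-incompressible. Every other incompressible surface comes from a $\partial$-incompressible one by attaching M\"obius bands near $\partial M$. Examples in \cite{P} show that the bands can make a surface compressible and can make different surfaces isotopic, and the classification is left open there.

We complete this classification in Theorem \ref{main}. In Theorem \ref{filled} we classify, up to isotopy, the connected incompressible surfaces in the Dehn fillings of $M$. That theorem omits the slope of the fiber and the integer slopes giving lens spaces, where the answer is known (\cite[Remark 2.21]{P}, \cite{D-W}, \cite{B-W,Ru-1}). It also omits the reducible fillings, which we do not treat.

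The closest earlier result on fillings is Bartolini's theorem that even fillings of the figure-eight knot have a unique one-sided incompressible surface \cite{B-2}. She also studied the attaching of M\"obius bands in general link exteriors \cite{B-1}. Surfaces of genus $3$ are treated in \cite{Ru-2,P-1}, and the least genus for a given boundary slope is computed in \cite{JRST}. In our manifolds an incompressible surface need not have least genus, and one homology class can contain arbitrarily many of them (Section \ref{examples}).

The analysis of saddles in a generic isotopy goes back to Hatcher and Thurston \cite{H-T} and to \cite{F-H,P}. We keep track only of the disks that lie in fibers. For most slopes such a disk is present at all times, except at moments when the surface is symmetric. Arguing from the connectedness of a set of disks is in the spirit of \cite{Ba,BDS}.

\begin{definition}\rm
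Surfaces are smooth, compact and properly embedded.
\begin{enumerate}
\item[(a)] A {\em compressing disk} for $S$ is a disk $D$ with $D\cap S=\partial D$ and $\partial D$ not contractible in $S$. We call $S$ {\em incompressible} if it has no such disk and no sphere or disk component. We do not require $\pi_1$-injectivity.
\item[(b)] A {\em $\partial$-compressing disk} for $S$ is a disk $E$ bounded by an arc $E\cap\partial M$ and an arc $E\cap S$ that is not parallel to $\partial S$ in $S$. We call $S$ {\em $\partial$-incompressible} if it has no such disk.
\end{enumerate}
\end{definition}

We use the following standard consequences of innermost disk arguments in $M$. A surface is incompressible if and only if its components are, and an incompressible surface is $\partial$-incompressible if and only if its components are. An incompressible surface with at least two boundary curves and no boundary-parallel annulus is $\partial$-incompressible. Disks as above that have the same boundary and lie on the same side are isotopic, and disks with disjoint boundaries can be made disjoint.

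\section{Classification theorems}

Let $F$ be a torus with a hole, let $\phi\in SL(2,\Z)$ have $|{\rm tr}\,\phi|>2$, and let $M=M_\phi$ be the mapping torus, with boundary torus $T$. We choose the model so that $\phi$ commutes with $-Id$ and both rotate $\partial F$. Then $-Id$ gives an involution $\iota$ of $M$.

Slopes on $T$ are written $r=p/q$ with $q\ge0$, as in \cite{P}. Thus $q$ is the number of times the slope meets a fiber, and $\partial F$ has slope $1/0$. Boundary curves of surfaces are always essential in $T$, and $b(S)$ is their number. The {\em type} of $S$ is the class of $S\cap F$ in $H_1(F,\partial F;\Z_2)=\Z_2^2$. It is $\phi$-invariant and depends only on the mod $2$ homology class of $S$.

\begin{definition}\rm
(Compare \cite{F-H,P}.)
\begin{enumerate}
\item[(a)] Two slopes in $F$ are adjacent in the {\em Farey diagram} if their determinant is $\pm1$, and in the graph $\W$ if it is $\pm2$. An edge-path is {\em minimal} if it does not backtrack and no two consecutive edges lie in a triangle. A $\phi$-invariant edge-path has {\em period} $k$ if $\phi$ shifts it by $k$ edges.
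\item[(b)] The graph $\W$ consists of three trees $\W_\xi$, one for each nonzero $\xi\in\Z_2^2$ \cite[Proposition 2.2]{P}. If $\phi(\xi)=\xi$, then $\W_\xi$ has a unique minimal invariant edge-path $\dots,u_0,u_1,\dots$. Let $k_\xi$ be its period, and let $n_j=\frac14|\det(u_{j-1},u_{j+1})|\ge1$.
\item[(c)] The vertices of the {\em special graph} of $\xi$ are the Farey edges $\{a,c\}$ with $a+c\equiv\xi \pmod 2$. The vertex $\{a,c\}$ is adjacent to $\{a\pm2c,c\}$ and $\{a,c\pm2a\}$.
\end{enumerate}
\end{definition}

The pair $\{a,c\}$ corresponds to the edge of $\W_\xi$ from $a-c$ to $a+c$. Adjacent pairs correspond to edges that are consecutive around a common vertex. So the special graph is a tree, and its minimal invariant edge-path has period
$$l_\xi=n_1+\dots+n_{k_\xi}\ge k_\xi .$$
Along the path $(u_j)$, the mod $2$ class of the left-hand member of $\{a,c\}$ changes at $u_j$ exactly when $n_j$ is even. Hence $l_\xi-k_\xi$ is odd exactly when $\phi$ interchanges the two nonzero classes $\xi_1,\xi_2$ other than $\xi$.

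The surfaces of \cite{F-H,P} are described by their intersections with the fibers, with one saddle for each edge of a path.
\begin{itemize}
\item $S_\gamma$ has two parallel arcs, whose slope follows an invariant edge-path $\gamma$ in the Farey diagram. For odd period, $\bar S_\gamma$ is the frontier of a neighborhood of $S_\gamma$.
\item $S_\xi(\eps)$ has one arc, following $(u_j)$. The symbol $\eps\in\Z_2^{k_\xi}$ records which of the two possible saddles is used on each edge.
\item $S^{sp}_\xi$ has two arcs, following the minimal path in the special graph. Their ends alternate along $\partial F$. If $\phi$ interchanges $\xi_1$ and $\xi_2$, the surface is connected and $(q,b)=(4,1)$. Otherwise it has two components $S_{\xi_1}(\eps_1)$ and $S_{\xi_2}(\eps_2)$, and $(q,b)=(2,2)$ or $(1,4)$.
\item $S^c_\xi$ is closed and has one circle, following $(u_j)$. Adding a saddle and a boundary curve of slope $1/0$ gives the surface called $S^\partial$ in \cite{P}. We denote it by $H_\xi$, and we put $H_0=F$.
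\end{itemize}
In Table 2.1, $\gamma$ is minimal of period $k$, and $\xi$ is nonzero and invariant.
\begin{center}
\begin{tabular}{l|c|c|c}
$S$ & type & $-\chi(S)$ & $(q,b)$\\ \hline
$S_\gamma$, $k$ odd & $0$ & $k$ & $(4,1)$\\
$S_\gamma$, $k$ even & $0$ & $k$ & $(2,2)$ or $(1,4)$\\
$\bar S_\gamma$, $k$ odd & $0$ & $2k$ & $(4,2)$\\
$S_\xi(\eps)$ & $\xi$ & $k_\xi$ & $(2,1)$ or $(1,2)$\\
$S^{sp}_\xi$, if connected & $\xi$ & $l_\xi$ & $(4,1)$\\
$H_0$ & $0$ & $1$ & $(0,1)$\\
$H_\xi$ & $\xi$ & $k_\xi+1$ & $(0,1)$\\
$S^c_\xi$ & $\xi$ & $k_\xi$ & closed
\end{tabular}

\smallskip Table 2.1
\end{center}

\begin{theorem}[{\cite[2.13, 2.16, 2.17]{P}}]\label{known}
\begin{enumerate}
\item[(a)] Let $S\subset M$ be connected, incompressible and not boundary-parallel. If $S$ is closed, has slope $1/0$, or is $\partial$-incompressible, then $S$ is isotopic to a surface in Table 2.1.
\item[(b)] The surfaces in the table are incompressible. Those with $q\ge1$ are $\partial$-incompressible.
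\item[(c)] The only isotopies among them are generated by the following move on $S_\xi(\eps)$: at a vertex $u_j$ with $n_j=1$, change both adjacent entries of $\eps$, provided the boundary slope stays the same. If all $n_j=1$, then $S_\xi(\eps)$ is determined by its slope.
\end{enumerate}
\end{theorem}

\begin{construction}\label{bands}\rm
A surface with $b=1$ has even $q$. The slopes on $T$ with even $q$ form a tree $\TT$, in which adjacent slopes have determinant $\pm2$. We root it at $1/0$. Each $r\ne1/0$ has exactly one neighbor with smaller denominator, its {\em parent} $r^-$. We count $r$ among its own {\em descendants}. If $q=2$ the parent is $1/0$, and if $q=4$ the parent has denominator $2$.

Let $S$ be connected, with one boundary curve $c=\R/\Z$ of slope $r$. An arc crossing the annulus $T-c$, with distinct ends $x$ and $y$, has a {\em twist} $y-x\in\R-\Z$. The integer part of the twist determines the arc up to isotopy. Surgery of $c$ along the arc gives a neighbor $r'$ of $r$, and each neighbor arises from exactly one isotopy class of arcs. A {\em horizontal} arc, that is, one lying in a fiber, gives $r^-$, because the surgery removes two intersections with that fiber.

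Attach a band to $S$ along the arc and push it into $M$. Call the result $S[r']$. For an arbitrary $r'\in\TT$, define $S[r']$ by following the minimal path from $r$ to $r'$. The isotopy class of $S[r']$ depends only on that of $S$ and on $r'$. The type is unchanged, and each band lowers $\chi$ by one.
\end{construction}

The following facts are immediate from the construction or are contained in \cite[Theorem 2.3 and Proposition 2.8]{P}.
\begin{enumerate}
\item[(B1)] If $S$ is compressible, so is $S[r']$.
\item[(B2)] If $r'$ is adjacent to the slope $r$ of $S$, then $S[r'][r]$ is compressible.
\item[(B3)] Every connected incompressible surface with $b=1$ has the form $B[r]$, where $B$ is incompressible and $\partial$-incompressible and $b(B)=1$.
\end{enumerate}

\begin{definition}\label{exceptional}\rm
The {\em basic} surfaces are those in Table 2.1 with $b=1$ and $q>0$. A slope is {\em exceptional for the type $0$} if it is the slope of some $S_\gamma$ of period one. It is {\em exceptional for the type $\xi\ne0$} if it is the slope of a basic surface $S_\xi(\eps)$, or if it is the slope of $S^{sp}_\xi$ and $l_\xi=k_\xi+1$.
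\end{definition}

By the table, these are exactly the slopes $r$ of the basic surfaces $B$ of type $\xi$ with $\chi(B)>\chi(H_\xi[r])$, and the difference is then $2$. We can now state the main theorems.

\begin{theorem}\label{main}
A connected surface in $M_\phi$ that is not boundary-parallel is incompressible if and only if it is isotopic to one of the following:
\begin{enumerate}
\item[(a)] a surface in Table 2.1 that is closed or has at least two boundary curves;
\item[(b)] $B[r]$, where $B$ is basic and $r$ is a descendant of the slope of $B$;
\item[(c)] $H_\xi[r]$, where $\xi$ is invariant (possibly $0$) and $r\in\TT$ is not a descendant of a slope exceptional for $\xi$.
\end{enumerate}
The only isotopies among these surfaces are those induced by Theorem \ref{known}(c). In particular, in (b), $B[r]$ and $B'[r]$ are isotopic if and only if $B$ and $B'$ are.
\end{theorem}

Let $M_\phi(r)$ be the Dehn filling along $r$. Let ${\cal S}(r)$ be the set of isotopy classes of surfaces in Theorem \ref{main} that are closed or have slope $r$. We write $\hat S$ for $S$ capped off with meridian disks.

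\begin{theorem}\label{filled}
Let $r=p/q$ with $q\ge1$. If $q=1$, assume that $M_\phi(r)$ is irreducible and is not $S^3$ or a lens space. Then every connected incompressible surface in $M_\phi(r)$ is isotopic to $\hat S$ for exactly one $S\in{\cal S}(r)$. For $S\in{\cal S}(r)$, the surface $\hat S$ is compressible precisely in the following cases:
\begin{enumerate}
\item[(i)] $S=S^c_\xi$, $q=1$, and $r$ is the slope of some $S_\xi(\eps)$;
\item[(ii)] $S=S^c_\xi$, the surface $S^{sp}_\xi$ is disconnected and has slope $r$, and either $q=2$ and $l_\xi=k_\xi$, or $q=1$ and $l_\xi\le k_\xi+2$;
\item[(iii)] $S=S_\xi(\eps)$, $q=1$, the surface $S^{sp}_\xi$ is disconnected and has slope $r$, and $l_\xi=k_\xi$.
\end{enumerate}
In particular, for $q\ge3$ capping off is a bijection from ${\cal S}(r)$ to the set of isotopy classes of connected incompressible surfaces in $M_\phi(r)$.
\end{theorem}

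\section{Surfaces in Morse position}

In this section $\partial S$ consists of $b\ge1$ straight, equally spaced curves of slope $p/q$, with $q\ge1$. Each regular level of the projection $S\to S^1$ contains $w=bq/2$ arcs. We choose the coordinate on $\partial F=\R/\Z$ so that their $2w$ ends do not move with the level. The monodromy then acts as a rotation of order $q$, and $\iota$ acts as $x\mapsto x+\frac12$.

A {\em position} of $S$ is its image under an isotopy fixed on $T$. It is {\em generic} if the critical points are nondegenerate and lie on distinct levels. Any two generic positions are joined by a family that is generic except at finitely many times. At each of those times there is either one birth-death point or one level containing two nondegenerate critical points.

An arc or circle of a level is {\em trivial} if it cuts off a disk from the fiber. Consider a level with no trivial arcs. Its arcs have one, two or three slopes, and they form an $\iota$-invariant system up to isotopy rel endpoints. They cut $F$ into {\em strips} between parallel arcs and, respectively, an annulus, a square, or two triangles. Here we count only the sides lying on arcs. Nontrivial circles can occur only in the annulus, parallel to its core.

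A saddle is given by a band with two {\em feet} on the level. A band attached to a level with no trivial arcs is of one of the following kinds.
\begin{enumerate}
\item[(1)] It has a foot on a trivial circle, or has no foot on an arc, or splits a trivial circle off an arc. The arcs are unchanged up to isotopy, and the number of nontrivial circles changes by $0$ or $\pm2$.
\item[(2)] It is {\em essential}: both feet are on arcs, and it joins opposite sides of the square or of the annulus. If the feet are on one arc, it replaces that arc by another with the same ends. Otherwise it replaces the two outermost arcs of one slope by two arcs of an adjacent slope.
\item[(3)] It creates a trivial arc. In this case it
(a) crosses a strip, or
(b) runs around the annulus with both feet on one side of one arc, or
(c) joins an arc to a nontrivial circle, or
(d) cuts off a corner of the square or of a triangle.
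\end{enumerate}

\begin{lemma}\label{normal}
Suppose $S$ is in a generic position with no trivial arcs on regular levels. Then $q\in\{1,2,4\}$. Choose a regular level between each two consecutive critical levels, and surger $S$ along all trivial circles on the chosen levels. Let $S^\circ$ be the union of the resulting components that have boundary.
\begin{enumerate}
\item[(a)] $S^\circ$ is isotopic rel boundary to the surface swept out by the arcs as they undergo the essential band moves. This surface can be taken $\iota$-invariant.
\item[(b)] Each component of $S^\circ$ has $\chi\le-1$. It has at most two boundary curves, unless $q=1$ and it is a surface $S_\gamma$ with four boundary curves and $\gamma$ not necessarily minimal.
\item[(c)] If $S$ has no closed components and all the trivial circles bound disks in $S$, then $S$ is isotopic to $S^\circ$ rel boundary.
\end{enumerate}
\end{lemma}

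\begin{proof}
No nonempty finite set of slopes is $\phi$-invariant. A level with three slopes admits no essential band, so there is no such level. Parallel arcs pair their ends by a reflection of $\partial F$, and the reflections belonging to two slopes have perpendicular axes. So the sum $\sigma=x+y\in\R/\frac12\Z$ of the ends of an arc is the same for all arcs of a level.

An essential move either keeps the ends of the arcs, or replaces the pairs $\{x,y\}$, $\{x+\frac12,y+\frac12\}$ by $\{x,y+\frac12\}$, $\{y,x+\frac12\}$. Thus $\sigma$ is the same on all levels. The monodromy changes $\sigma$ by $\pm2p/q$, so $q$ divides $4$.

(a) Consider the part between two consecutive chosen levels, after surgery. Each component containing an arc is a product, a product with an essential band, or a disk bounded by two isotopic arcs and two segments of $\partial S$. The disks are isotopic to products, since $F\times I$ is irreducible. Each essential band can be slid to an $\iota$-invariant one. For a band with both feet on one arc, this uses the fact that $\iota$ reverses the arc and exchanges its sides, and so respects the order of the feet.

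(b) The number of essential bands in a component is $-\chi$. It is positive because the slopes must change. Fix a lift of $\sigma$ to $\R/\Z$, and let $G$ be the group of order $4$ generated by $x\mapsto x+\frac12$ and $x\mapsto\sigma-x$. The ends of an arc lie in one $G$-orbit, and so do the ends involved in an essential move. Therefore the boundary points of a component on one level lie in a single orbit of the group generated by $G$ and the monodromy. This group has order $4$ if $q\le2$, and order $8$ if $q=4$. So the component has at most two boundary curves, or $q=1$ and it has four. In the last case the $G$-orbit is free and $\iota$ exchanges the two arcs. They are therefore parallel on every level, and the component is $S_\gamma$.

(c) Each surgery splits off a sphere, and $M$ is irreducible.
\end{proof}

\begin{lemma}\label{double}
Let $S$ be connected, with $w\ge2$. Suppose that one level contains two saddles, given by bands $\beta_1,\beta_2$, and that the position is otherwise generic. Assume that the regular levels contain no trivial arcs, that their trivial circles bound disks in $S$, and that each $\beta_i$ alone creates a trivial arc. Then each $\beta_i$ creates exactly one trivial arc, and $S$ is isotopic rel boundary to an $\iota$-invariant surface on which $\iota$ interchanges the two bands.
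\end{lemma}

\begin{proof}
There are no trivial arcs above the double level. This gives the following condition.
\begin{quote}
$(*)$ Each trivial arc created by one band carries a foot of the other band, and that band lies outside the disk which the arc cuts off.
\end{quote}
Both bands are of kind (3). We go through the cases.

Suppose $\beta_1$ crosses the strip between arcs $a$ and $a'$. It creates two trivial arcs, so both feet of $\beta_2$ lie on $a\cup a'$, on the sides facing away from the strip. Hence $\beta_2$ is of kind (3b), say on $a$, and the foot of $\beta_1$ on $a$ lies between its feet. The trivial arc created by $\beta_2$ then carries no foot of $\beta_1$. So neither band is of kind (3a).

If $\beta_1$ is of kind (3b), then $\beta_2$ has a foot on the other side of the same arc. As $w\ge2$, that side faces a strip, which we have just excluded.

If $\beta_1$ joins an arc to a circle $C$, then for the same reason $\beta_2$ has a foot on the other side of $C$. It joins $C$ to the other outermost arc. So there is one nontrivial circle below the double level and none above it. This is impossible, because the other critical levels and the monodromy preserve the parity of the number of such circles.

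Thus both bands cut off corners. By $(*)$, one of the arcs joined by $\beta_1$, say $a$, has a foot of $\beta_2$ on its other side. Neither side of $a$ faces a strip, so $a$ is the only arc of its slope and $\iota(a)=a$.

Suppose the two corners are at the same end of $a$. The foot of $\beta_2$ is then nearer to that end than the foot of $\beta_1$, so the latter is not on the trivial arc created by $\beta_2$. The remaining two feet lie on arcs of different slopes (in the case of triangles) or on the same side of the square. This contradicts $(*)$.

So the corners are at opposite ends and on opposite sides of $a$, and $\iota$ interchanges them. Since $\iota$ reverses each invariant arc and exchanges its sides, we can slide the feet, keeping their order along the arcs, until $\iota(\beta_1)=\beta_2$. The same argument read downwards shows that the two bands produce no circle. We now remove the trivial circles and make the other saddles invariant, as in Lemma \ref{normal}.
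\end{proof}

By a {\em disk for $S$} we mean a compressing disk, or a $\partial$-compressing disk whose arc on $T$ is horizontal.

\begin{proposition}\label{constant}
Let $S$ be connected, with $w\ge2$. Suppose that every generic position of $S$ has a trivial arc on some regular level; this is automatic if $q\nmid4$. Let $v$ be a function on the disks for $S$ such that $v(D)=v(D')$ whenever
\begin{enumerate}
\item[(i)] $D$ and $D'$ are isotopic or disjoint, or
\item[(ii)] an isotopy fixed on $T$ takes $(S,D')$ to $(\iota S,\iota D)$.
\end{enumerate}
Then $v$ is constant.
\end{proposition}

\begin{proof}
Call a component of a regular level {\em bad} if it is a trivial arc, or a trivial circle that is not contractible in $S$. A trivial arc is never parallel to $\partial S$ in $S$, because $T$ is incompressible and $\partial S$ meets the fibers minimally.

Take a bad component whose disk in the fiber contains no other bad component. The interior of that disk meets $S$ only in circles that bound disks in $S$. Removing these by cutting and pasting, we get a disk for $S$, well defined up to isotopy. We call it a {\em level disk}. Distinct level disks of one position have disjoint boundaries, so they all have the same value. A level disk persists under small perturbations of the position.

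Every disk for $S$ is a level disk of some generic position. Indeed, an isotopy fixed on $T$ shrinks it into a fiber, and we can then perturb $S$ away from it. Given two disks, join two such positions by a family $S_t$ as above. Let $v(t)$ be the value of the level disks of $S_t$. It is defined and locally constant at every time at which $S_t$ has a bad component, and this includes all generic times.

Suppose $S_{t_0}$ has no bad component. The nearby generic positions on both sides of $t_0$ do have trivial arcs. This is impossible if $S_{t_0}$ has a birth-death point, or a double level containing a maximum or a minimum. In those cases the new levels, on one side of $t_0$, differ from regular levels of $S_{t_0}$ by at most a small circle.

So $S_{t_0}$ has two saddles on one level, and each of them alone creates a trivial arc. By Lemma \ref{double}, the level disks just before and just after $t_0$ are related as in (ii). Hence $v(t)$ does not jump at $t_0$, and it is constant.
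\end{proof}

\section{Proof of Theorem \ref{main}}

Every connected incompressible surface $S$ that is not boundary-parallel is isotopic to $\iota S$. For $S^c_\xi$ and $H_\xi$ this holds because they are determined by their type. For the other surfaces in Table 2.1 it follows from Lemma \ref{normal}. For the rest it follows from (B3), since $\iota$ preserves slopes.

\begin{lemma}\label{euler}
Let $\xi\ne0$ be invariant.
\begin{enumerate}
\item[(a)] $S^c_\xi$ meets every surface with an odd number of boundary curves.
\item[(b)] Let $S$ be incompressible, of type $\xi$, and possibly disconnected. Either some component of $S$ has type $\xi$, or $b(S)$ is even and two components of $S$ form a copy of $S^{sp}_\xi$.
\item[(c)] A surface of type $\xi$ without sphere components has $\chi\le-k_\xi$. If it is connected and $\chi\ge-k_\xi-1$, then it is incompressible.
\item[(d)] Let $S$ be connected and compressible, of any type, with $b(S)=1$. Then there is a connected incompressible surface with the same boundary and type, and with $\chi\ge\chi(S)+2$.
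\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of $S^c_\xi$ meets a regular level in a pair of pants, and a critical level in a collar of $\partial F$. So it deformation retracts to $T$ with $k_\xi$ arcs attached, and $H_1(T;\Z_2)$ injects into its homology.

(b) If no component has type $\xi$, there is an odd number of components of each of the types $\xi_1$ and $\xi_2$. None of them is closed, since a closed curve of one of these classes meets any system of the other class. So their union is $\partial$-incompressible, each of them has the form $S_{\xi_i}(\eps)$, and $q\le2$. Components of type $0$ then have even $b$, and so $b(S)$ is even.

Take one component of each of the two types. By Lemma \ref{normal}, their union is swept out by two arcs following an invariant path in the special graph. This path does not backtrack, because the component of type $\xi_i$ has only $k_{\xi_i}$ saddles.

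(c) Compress the surface until it is incompressible, discarding spheres. A compression raises $\chi$ by $2$, unless it turns a torus or Klein bottle into a sphere. In that case the component was null-homologous mod $2$ and $\chi$ is unchanged. For the final surface the bound follows from (b), (B3) and Table 2.1. The same count gives the second statement.

(d) Compress as in (c). By (a), the closed components of the result are boundary-parallel tori.
\end{proof}

\begin{lemma}\label{two}
A connected incompressible surface $S$ with $b=1$ and slope $r$ of denominator $2$ is isotopic to some $S_\xi(\eps)$ or to some $H_\xi[r]$.
\end{lemma}

\begin{proof}
Suppose some generic position has a trivial arc. Its level disk shows that $S=S'[r]$, where $S'$ has slope $1/0$. By (B1) $S'$ is incompressible, so $S'=H_\xi$.

Suppose that no generic position has a trivial arc. By Lemma \ref{normal}, $S$ is swept out by one arc following an invariant path in $\W$. If the path is minimal, $S$ is some $S_\xi(\eps)$.

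Otherwise there is a level arc $\ell$ such that the saddles just above and just below it lead to the same slope. They are given by two bands crossing the annulus $F-\ell$. Write this annulus as $\R/\Z\times[0,1]$, with each side of $\ell$ parametrized by $(0,1)$. The slope produced by a band determines the integer part of its twist, as in Construction \ref{bands}. So we can slide both bands to straight segments with the same twist in $\frac12+\Z$. They are then disjoint, and their pairs of feet are linked on $\ell$.

We may therefore interchange the heights of the two saddles. Since the feet are linked, the new intermediate level consists of an arc and a circle. Its class mod $2$ is nonzero, so the arc and the circle are not both nontrivial. The arc is not trivial, by assumption. Thus the circle is trivial. But it does not separate $S$, so $S$ is compressible, a contradiction.
\end{proof}

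Now let $S$ be connected, with $b=1$ and slope $r\neq 1/0$. For a horizontal $\partial$-compressing disk $E$, let $S/E$ be the result of the $\partial$-compression. It has slope $r^-$, and $S=(S/E)[r]$. Let $v(E)$ be the isotopy class of $S/E$ if this surface is incompressible, and a symbol $*$ otherwise. For a compressing disk $D$, put $v(D)=*$.

\begin{lemma}\label{values}
The function $v$ satisfies conditions (i) and (ii) of Proposition \ref{constant}.
\end{lemma}

\begin{proof}
Condition (ii) holds because $\iota$ preserves the isotopy class of each incompressible surface. If a compressing disk $D$ is disjoint from $E$, it also compresses $S/E$, so $v(E)=*=v(D)$.

Let $E_1,E_2$ be disjoint $\partial$-compressing disks, with arcs $\delta_1,\delta_2$ on $T$. Suppose first that the ends of these arcs are unlinked on $\partial S$. Surgery along both arcs then gives a single curve. If $S_{12}$ is the result of both $\partial$-compressions, then $S/E_1$ and $S/E_2$ are both isotopic to $S_{12}[r^-]$.

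Suppose the ends are linked. The twists of the two arcs have the same integer part. So $\delta_1$ and $\delta_2$ are opposite sides of a rectangle $R\subset T$ whose other two sides are disjoint arcs of $\partial S$. Push $E_1\cup R\cup E_2$ off $T$ and off the $E_i$. This gives a disk $D$ with boundary on $S$. If $D$ is a compressing disk, then $v(E_1)=v(D)=v(E_2)$. If not, the arcs $E_i\cap S$ also cut off a rectangle from $S$, and by irreducibility $E_1$ and $E_2$ are parallel. Again $S/E_1$ and $S/E_2$ are isotopic.
\end{proof}

We now prove Theorem \ref{main}. By Theorem \ref{known} we need only consider surfaces with $b=1$.

\step{Step 1. Every incompressible surface $S$ is $H_\xi[r]$ or is listed in (b).}
By (B3), $S=B[r]$, where $B$ is the fiber or is basic. Suppose $B$ is basic and $r$ is not a descendant of its slope $r_0$. Then the path from $r_0$ to $r$ starts with $r_0^-$, and $B[r_0^-]$ is incompressible by (B1).

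If $r_0^-=1/0$, then $B[r_0^-]=H_\xi$ and $S=H_\xi[r]$. Otherwise $r_0^-$ has denominator $2$. As $B[r_0^-]$ is $\partial$-compressible, Lemma \ref{two} gives $B[r_0^-]=H_\xi[r_0^-]$. By (B2) the path does not go on to $1/0$, so again $S=H_\xi[r]$.

\step{Step 2. If $r$ descends from an exceptional slope $r_0$, then $H_\xi[r]$ is compressible.}
By (B1) we may take $r=r_0$, and we may assume that $H_\xi[r^-]$ is incompressible. Let $B$ be the basic surface that makes $r$ exceptional. Then $\chi(B[r^-])=\chi(H_\xi[r^-])$. It suffices to show that $B[r^-]=H_\xi[r^-]$, for then $H_\xi[r]=B[r^-][r]$ is compressible by (B2).

If $r^-=1/0$, then $B[r^-]$ is incompressible by Lemma \ref{euler}(c), so it is $H_\xi$. Let $r^-$ have denominator $2$. By the case just proved, $r^-$ is not the slope of any $S_\xi(\eps)$. By Lemma \ref{two}, $H_\xi[r^-]$ is then the only incompressible surface with one boundary curve and with this slope and type. Lemma \ref{euler}(d) shows that $B[r^-]$ is incompressible, so it equals $H_\xi[r^-]$.

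\step{Step 3. Slopes with $q\le4$.}
Apart from the basic surfaces themselves, the surfaces in (b) and (c) are $S_\xi(\eps)[r]$ and $H_\xi[r]$. For such a surface $S$:
\begin{quote}
$(\dagger)$ no connected incompressible surface with the same boundary and type has $\chi\ge\chi(S)+2$.
\end{quote}
For $S_\xi(\eps)[r]$ this follows from Lemma \ref{euler}(c). For $H_\xi[r]$ it follows from Step 1 and Definition \ref{exceptional}. So $S$ is incompressible by Lemma \ref{euler}(d).

Slope, type, Euler characteristic and $\partial$-compressibility, together with Theorem \ref{known}(c), distinguish all these surfaces except the $S_\xi(\eps)[r]$ with $q=4$ from one another. Let $S=S_\xi(\eps)[r]$ with $q=4$, and suppose that some generic position of $S$ has no trivial arcs. By Lemma \ref{normal}, $S$ is swept out by two arcs. They are not parallel, since $\xi\ne0$. So they follow an invariant path in the special graph, of period $-\chi(S)=k_\xi+1$. A path that backtracks has period at least $l_\xi+2$, so this path is minimal. Then $S=S^{sp}_\xi$, which is $\partial$-incompressible, a contradiction.

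Hence Proposition \ref{constant} applies and $v$ is constant. If $S$ is also isotopic to $S_\xi(\eps')[r]$, then both $S_\xi(\eps)$ and $S_\xi(\eps')$ are values of $v$. So they are isotopic.

\step{Step 4. Slopes with $q\ge6$.}
Let $S_0$ be a connected incompressible surface with one boundary curve, of slope $r^-$, and let $S=S_0[r]$. By Proposition \ref{constant} and Lemma \ref{values}, every disk for $S$ has the value $S_0$. No disk has the value $*$, so $S$ is incompressible. Moreover, $S$ determines $S_0$ up to isotopy. By Step 1, $S_0\mapsto S_0[r]$ is therefore a bijection between the incompressible surfaces with $b=1$ of slopes $r^-$ and $r$. The theorem follows by induction on the distance from $r$ to $1/0$. \hfill$\Box$

\section{Proof of Theorem \ref{filled}}

Put $N=M_\phi(r)$, and let $K$ be the core of the filling torus. The mod $2$ homology class of $\hat S$ determines the type of $S$ and the parity of $b(S)$.

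The manifold $N$ is irreducible and contains no projective plane. For $q=1$ this follows from the hypothesis. For $q\ge2$, a reducing sphere or projective plane meeting $K$ minimally would give an $S\in{\cal S}(r)$ with $\chi(S)+b(S)>0$, and there is no such $S$.

\begin{lemma}\label{orientable}
Let $\gamma$ be an invariant edge-path of period $k$ in the Farey diagram, and let $S_\gamma$ have integer slope $r'$. If $k=2$, then $M_\phi(r')$ is a connected sum of two lens spaces, either of which may be $S^3$. If $k\ge4$ and $\gamma$ is minimal, then $\hat S_\gamma$ is incompressible.
\end{lemma}

\begin{proof}
Let $v_i$ be the vertices of $\gamma$, and put $a_i=|\det(v_{i-1},v_{i+1})|$. Minimality means that all $a_i\ge2$. If $k=2$, then $a_i\ne0$, because $\phi$ fixes no slope.

While the two arcs have slope $v_i$, they cut the fiber into an annulus and a strip. The annuli sweep out a solid torus $R_i$, and the strips sweep out a $1$-handle joining $R_{i-1}$ to $R_{i+1}$. So each of the two sides of $S_\gamma$ is a cyclic chain of $k/2$ solid tori.

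On one side, take a neighborhood of the two annuli of $T$ and of one strip in each handle. This is a product $P\times I$, where $P\times\partial I\subset S_\gamma$ and $P$ is a sphere with $k/2+2$ holes. What remains are the solid tori $R_i$, attached along annuli that wind $a_i$ times (compare \cite{Ku}). The filling caps off two holes of $P$.

If $k=2$, then $P$ becomes a disk and each side becomes a punctured lens space. Let $k\ge4$ and all $a_i\ge2$. A compressing disk that meets the attaching annuli minimally either misses them, or has an outermost subdisk whose boundary crosses them exactly once. Neither is possible in the product or in any $R_i$.
\end{proof}

\step{Step 1. Every incompressible surface comes from ${\cal S}(r)$.}
Isotope an incompressible surface in $N$, connected or not, to meet the filling torus in the least number of meridian disks. Its intersection with $M$ is then incompressible, since $N$ is irreducible. No component of the intersection is boundary-parallel, so all components belong to ${\cal S}(r)$.

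\step{Step 2. The surfaces $S_\gamma$ and $\bar S_\gamma$.}
The $q$-fold cyclic cover $M_{\phi^q}\to M_\phi$ extends to an unbranched cover of $N$. The surface lifts to one or two parallel copies of a surface as in Lemma \ref{orientable}, of period $qk$. This period is at least $4$; for $q=1$ we use the hypothesis on $N$. A compressing disk would lift to the cover, so the capped surface is incompressible.

\step{Step 3. Comparing Euler characteristics.}
Let $S\in{\cal S}(r)$ be closed, or let $q\mid4$ and let $S$ be $H_\xi[r]$, $S_\xi(\eps)$ or $S_\xi(\eps)[r]$. Then $\hat S$ is nonzero in mod $2$ homology. Suppose it is compressible. Compressing as far as possible and using Step 1, we obtain an incompressible $S'\subset M$, possibly disconnected, such that $\hat S'$ is homologous to $\hat S$ and
$$\chi(\hat S')\ge\chi(\hat S)+2 .$$
All components of $\hat S'$ have $\chi\le0$.

Let $S=H_0[r]$. If $q=2$, then $\chi(\hat S)=-1$ and the inequality fails. If $q=4$, then $\chi(\hat S)=-2$, so $S'$ has a component with $b=1$ and $\chi=-1$. This must be some $S_\gamma$ of period one. Then $r$ is exceptional and $S\notin{\cal S}(r)$.

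Let $S$ have type $\xi\ne0$ and $b(S)=1$. By Lemma \ref{euler}(a),(b), $S'$ has a component of type $\xi$ with nonempty boundary. This component has $b=1$ and $\chi\ge\chi(S)+2$, contrary to $(\dagger)$.

There remain $S=S^c_\xi$, with $\chi(\hat S)=-k_\xi$, and $S=S_\xi(\eps)$ with $q=1$, for which $\chi(\hat S)=2-k_\xi$. We apply Lemma \ref{euler}(b). A component of $\hat S'$ of type $\xi$ has $\chi\le2-k_\xi$, with equality only for a capped $S_\xi(\eps)$ with $q=1$. This gives case (i) of the theorem. Otherwise $S'$ contains the disconnected surface $S^{sp}_\xi$, and $\chi(\hat S^{sp}_\xi)=4/q-l_\xi$. The inequality then gives case (ii) or (iii).

\step{Step 4. In cases (i)--(iii), $\hat S$ is compressible.}
To {\em tube} a surface in $M$, join two adjacent boundary curves by the annulus between them and push this annulus into $M$. This preserves $\chi$ and the type. We apply it to $S_\xi(\eps)$, and to $S^{sp}_\xi$, where it joins the two components. In both cases the capped result is compressible in $N$, along a meridian disk of the tube.

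In case (i), and in case (ii) with $q=2$, tubing gives a closed connected surface of type $\xi$ with $\chi=-k_\xi$. By Lemma \ref{euler}(c) it is $S^c_\xi$.

Let $q=1$. Tubing $S^{sp}_\xi$ gives a connected surface $S''$ of type $\xi$, with $b=2$ and $\chi=-l_\xi$. If $l_\xi=k_\xi$, then $S''$ is incompressible in $M$ by Lemma \ref{euler}(c), so it is some $S_\xi(\eps)$. All $n_j=1$, so it is the only such surface of slope $r$. This settles (iii), and (i) then applies to $S^c_\xi$.

If $l_\xi=k_\xi+2$, then $S''$ is not in Table 2.1, so it compresses in $M$. One compression gives a surface with $\chi=-k_\xi$. It has at most two boundary curves, so it cannot have components of both types $\xi_1$ and $\xi_2$. By Lemma \ref{euler}(c), it has an incompressible component of type $\xi$ with $\chi=-k_\xi$, and any other component has $\chi=0$. If the first component is some $S_\xi(\eps)$, then (i) applies. If it is $S^c_\xi$, the other component is an annulus. Then the compressing curve bounds a disk in $\hat S''$, so $S^c_\xi$ is isotopic in $N$ to the compressible surface $\hat S''$.

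\step{Step 5. The connected surface $S^{sp}_\xi$.}
Here $q=4$. In the double cover $M_{\phi^2}$ the surface lifts to two surfaces $S_{\xi_i}(\eps_i)$, whose slope has denominator $2$. Their capped surfaces are incompressible by Step 3, applied to $\phi^2$. So $\hat S^{sp}_\xi$ is incompressible.

\step{Step 6. Uniqueness, and incompressibility for $q\nmid4$.}
If $q\nmid4$, the members of ${\cal S}(r)$ with even $b$ are the $S^c_\xi$. They were treated in Step 3 and lie in different homology classes. So fix $S_0\in{\cal S}(r)$, put $\Sigma=\hat S_0$, and assume that
\begin{center}
either $q\nmid4$ and $b(S_0)=1$, \quad or $q\mid4$ and $\Sigma$ is incompressible.
\end{center}
We must show that $\Sigma$ is incompressible and determines $S_0$.

Let $\cal C$ be the set of surfaces $S\subset M$, closed or of slope $r$, with $\hat S$ isotopic to $\Sigma$. It is preserved by $\iota$. Let $D$ be a compressing disk for $S\in\cal C$. If $\partial D$ bounds a disk $\Delta$ in $\hat S$, put $S/D=(S-\Delta)\cup D$. This surface is in $\cal C$ and has fewer boundary curves than $S$.

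We define $V(S)$ by induction on $b(S)$. If $S$ is incompressible, $V(S)$ is its isotopy class in $M$. Otherwise $V(S)$ is the common value $v(D)$ of its compressing disks, where
$$v(D)=\begin{cases} * & \text{if $\partial D$ is not contractible in $\hat S$},\\ V(S/D) & \text{otherwise.}\end{cases}$$
We have to prove that there is a common value.

If $b\le1$, every value is $*$. If $b$ is even, then $\Sigma$ is incompressible and $*$ does not occur. So for $b=2$ every value is the surface $S^c_\xi$ of the type of $S$. If $q=1$, $b=4$ and the type is $0$, there are no compressing disks at all, because ${\cal S}(r)$ has no member of type $0$ with $b\le2$.

In all other cases $b\ge3$, and we use Proposition \ref{constant}. We first check that every generic position of $S$ has a trivial arc. This is automatic if $q\nmid4$. Let $q\mid4$, and suppose some generic position has none. Since $\Sigma$ is incompressible, the surgeries of Lemma \ref{normal} turn $\hat S$ into a copy of $\Sigma$ and some spheres. No component of $S^\circ$ caps off to a sphere, by Lemmas \ref{normal}(b) and \ref{orientable}. So $S^\circ$ is connected. By Lemma \ref{normal}(b) we are then in one of the cases already treated.

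A horizontal $\partial$-compressing disk $E$ meets $T$ in an annulus $A$ between two adjacent boundary curves. Let $D_E$ be the compressing disk obtained as the frontier of a neighborhood of $E\cup A$, and put $v(E)=v(D_E)$. Condition (ii) of Proposition \ref{constant} holds because $\iota$ fixes each member of ${\cal S}(r)$. We check condition (i).

Let $D_1,D_2$ be disjoint compressing disks. If neither boundary is contractible in $\hat S$, both values are $*$. If only $\partial D_2$ is contractible, then $D_1$ survives in $S/D_2$ with value $*$, so $v(D_2)=*$ by induction. If the boundaries bound disks $\Delta_1,\Delta_2$ in $\hat S$, these are disjoint or nested, since $\Sigma$ is not a sphere.
\begin{itemize}
\item If they are disjoint, $S/D_1$ and $S/D_2$ both reduce to $(S/D_1)/D_2$.
\item If $\Delta_1\subset\Delta_2$, then $S/D_2$ is $(S/D_1)/D_2$, or is isotopic to $S/D_1$.
\end{itemize}
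In each case $v(D_1)=v(D_2)$ by induction.

If $E$ is disjoint from a compressing disk $D$, so is $D_E$. Finally, let $E_1,E_2$ be disjoint $\partial$-compressing disks, with annuli $A_1,A_2$.
\begin{itemize}
\item If $A_1$ and $A_2$ are disjoint, so are $D_{E_1}$ and $D_{E_2}$.
\item If $A_1=A_2$, join $E_1$ and $E_2$ by a rectangle in this annulus, as in Lemma \ref{values}. Either they are parallel, or we get a compressing disk disjoint from both.
\item Otherwise $A_1$ and $A_2$ share exactly one curve, since $b\ge3$. The $E_i$ extend to disks between $K$ and $\hat S$ that lie on opposite sides of $\hat S$ at their only common point. A neighborhood $Y$ of these two disks is a ball that meets $K$ in an unknotted arc and meets $\hat S$ in a disk. The surfaces $S/D_{E_1}$ and $S/D_{E_2}$ agree outside $Y$. In the solid torus $Y\cap M$ each is an annulus from the same curve to a meridian of $K$. So they are isotopic.
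\end{itemize}
Proposition \ref{constant} now shows that $v$ is constant, and $V$ is well defined.

During a generic isotopy of $\hat S$ in $N$, the surface $S$ changes by isotopies in $M$ and, at tangencies with $K$, by moves $S\leftrightarrow S/D_E$. These do not change $V$. So $V(S)=S_0$ for all $S\in\cal C$, and $S_0$ is the only member of ${\cal S}(r)$ in $\cal C$. If $\Sigma$ had a compressing disk, we could isotope $\Sigma$ so that the disk misses $K$. This would give an $S\in\cal C$ with $V(S)=*$, which is impossible. \hfill$\Box$

\section{Examples of surfaces in $M_{\phi^k}(r)$}\label{examples}

In these examples $r\in\TT$ has denominator at least $6$, and $d$ is its distance from $1/0$. By Theorem \ref{filled}, all incompressible surfaces in the filled manifold are nonorientable, so the manifold is not Haken. A closed nonorientable surface has genus $2-\chi$.

\begin{example}\rm
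Let $\phi=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$, so that $M_\phi$ is the figure-eight knot exterior. The only invariant type is $0$. There are two minimal invariant paths $\gamma$, both of period one, with slopes $\pm1/4$. Both slopes are exceptional. Thus $M_\phi(r)$ contains exactly one connected incompressible surface, in agreement with \cite{B-2}.

Now replace $\phi$ by $\phi^k$, with $k\ge5$ odd. We have $\phi^k=m\phi+m'Id$ with $|m|>1$, so $\det(u,\phi^ku)$ is never $\pm1$ and there is no path of period one. One of the paths $\gamma$ above now has period $k$ and slope $k/4$. Let $r$ be a descendant of $k/4$. Then $H_0[r]$ and $S_\gamma[r]$ cap off to homologous incompressible surfaces of genus $d+2$ and $d+k-1$. So the genus of an incompressible surface can exceed the least genus in its class by an arbitrarily large amount.
\end{example}

\begin{example}\rm
Let $\phi=\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$, as in \cite[Section 3]{P}, and consider $M_{\phi^k}$. Let $\xi$ be the class of $0/1$. The minimal path in $\W_\xi$ is $\dots,0/1,\,2/1,\,12/5,\dots$. It has $k_\xi=k$ and all $n_j=3$. The $2^k$ surfaces $S_\xi(\eps)$ are pairwise non-isotopic, and their slopes are $\frac12\sum\eps_j$. The surface $S^{sp}_\xi$ is disconnected.

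Let $r$ be a descendant of $n/2$, with $n$ odd. Consider the class in $H_2(M_{\phi^k}(r);\Z_2)$ that has type $\xi$ and meets $K$ an odd number of times. If $1\le n\le k$, this class contains exactly $\binom kn$ isotopy classes of connected incompressible surfaces, all of genus $k+d$. Otherwise it contains exactly one, of genus $k+d+2$.
\end{example}

\end{document}
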